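\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\bs}{\bar{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[The optimal constant in the Hersch--Payne--Schiffer inequalities]{Steklov eigenvalues and the optimal constant in the Hersch--Payne--Schiffer inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant $K_{p,q}$ in the inequality $\sigma_p\sigma_q|\partial\Sigma|^2\leq 4\pi^2K_{p,q}$ for the Steklov eigenvalues of a simply connected surface $\Sigma$. It was known only for $q=p$ and $q=p+1$, where it equals $p^2$, the constant of Hersch, Payne and Schiffer. We show that their constant is optimal in no other case, and that for all $q\geq p+2$ the excess $K_{p,q}-p^2$ is comparable to $p(q-p)^2/q$. The upper bound comes from a new sharp inequality between $\sigma_p$ and $\sigma_q$, valid for $q\leq(1+c_0)p$. Its proof uses rational maps into spheres of high dimension whose energy cannot concentrate on few coordinates. The lower bound comes from discs joined by thin necks.
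\end{abstract}

\maketitle

A classical problem in spectral geometry asks how large the Steklov eigenvalues of a simply connected membrane can be when the length of its boundary is prescribed. Let $\Sigma$ be a compact Riemannian surface diffeomorphic to a disc, with Steklov spectrum $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$, and let
$$\bs_k=\frac{\sigma_k\,|\partial\Sigma|}{2\pi}.$$
After the inequalities $\bs_1\leq1$ of Weinstock \cite{W} and $\bs_1^{-1}+\bs_2^{-1}\geq2$ of Hersch and Payne \cite{HP}, it was proved in 1975 by Hersch, Payne and Schiffer \cite{HPS} that
\begin{equation}\label{eqHPS}
\bs_p\,\bs_q\leq\left\lfloor\frac{p+q}{2}\right\rfloor^2\qquad\text{for all }1\leq p\leq q.
\end{equation}
In particular $\bs_k\leq k$. It is then natural to look for the optimal constant
$$K_{p,q}=\sup_\Sigma\,\bs_p\,\bs_q .$$

Girouard and Polterovich \cite{GP} showed that \eqref{eqHPS} is optimal for $q=p$ and $q=p+1$. In both cases $K_{p,q}=p^2$, and this value is approached by surfaces that degenerate to $p$ equal discs. Fraser and Schoen \cite{FS} proved that $\bs_p=p$ is never attained for $p\geq2$. Inequality \eqref{eqHPS} was extended to other topologies in \cite{GP2} and \cite{K}, and an existence theory for combinations of Steklov eigenvalues was built by Petrides \cite{Pet24}. To our knowledge, the optimality of \eqref{eqHPS} and the size of $K_{p,q}$ have remained open for $q\geq p+2$.

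There is a wide gap to close. If $q=p+m$ with $m$ small compared with $p$, then $p$ equal discs give $K_{p,q}\geq p^2$, while \eqref{eqHPS} allows about $p^2+pm$. We prove that neither is the answer.

\begin{theo}\label{theomain}
There are universal constants $c,C>0$ such that for all $p\geq1$ and $q\geq p+2$,
\begin{equation}\label{eqmain}
p^2+c\,\frac{p(q-p)^2}{q}\leq K_{p,q}\leq p^2+C\,\frac{p(q-p)^2}{q}.
\end{equation}
Moreover $K_{p,q}\leq p(q-1)$, and $K_{p,q}/(pq)\to1$ as $q/p\to+\infty$. In particular, \eqref{eqHPS} is optimal if and only if $q\leq p+1$.
\end{theo}

For instance, $K_{p,p+2}-p^2$ stays between two positive constants, whereas \eqref{eqHPS} bounds it by $2p+1$. The round disc shows that $K_{1,3}=2$. We do not compute $K_{p,q}$ exactly for the other pairs with $q\geq p+2$: the theorem decides the optimality of \eqref{eqHPS} for every pair and gives the exact order of the excess over $p^2$.

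The upper bound in \eqref{eqmain} follows from an inequality which is itself sharp.

\begin{theo}\label{theoharmonic}
There is a universal constant $0<c_0\leq\frac14$ such that for all $p\geq1$, all $0\leq m\leq c_0p$ and all $\Sigma$,
\begin{equation}\label{eqharmonic}
\frac{p+2m}{\bs_p}+\frac{p-2m}{\bs_{p+m}}\geq2 .
\end{equation}
Equality holds in the limit of $p$ equal discs.
\end{theo}

Thus $\bs_p$ can be close to its supremum $p$ only if a number of eigenvalues proportional to $p$ are close to $p$ as well.

\medskip

The main idea is to test both eigenvalues with one map into a sphere. Some coordinates of the map are tested against $\bs_p$ and the others against $\bs_q$. Only $q-p$ coordinates belong to the first group, so we need to know that few coordinates cannot carry much more than half of the energy. Let $\D(u)$ denote $\frac1{2\pi}$ times the Dirichlet energy of the harmonic extension of a function $u$ on $\mathbb{S}^1$.

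\begin{theo}\label{theotest}
There is a universal constant $C_0\geq4$ with the following property. Let $\mu$ be a probability measure on $\mathbb{S}^1$ with smooth positive density, and let $f_0=1,f_1,\dots,f_{p-1}$ be orthonormal in $L^2(\mu)$. Then there is a map $\Psi:\mathbb{S}^1\to\R^{2p}$ with $|\Psi|=1$ almost everywhere and $\int\Psi f_k\,d\mu=0$ for $0\leq k<p$, such that $\D(\Psi)\leq p$ and
\begin{equation}\label{eqspread}
\D(\Pi\Psi)-\D(\Pi^\perp\Psi)\leq2\rank\Pi+C_0\big(p-\D(\Psi)\big)
\end{equation}
for every orthogonal projection $\Pi$ of $\R^{2p}$, where $\Pi^\perp=I-\Pi$.
\end{theo}

For $p=1$, the orthogonality is given by the renormalization of Hersch \cite{H}. For general $p$, we replace his M\"obius transformations by the characteristic functions of contractions, in the sense of Sz.-Nagy and Foias \cite{SNF} and, for pairs of matrices, of Popescu \cite{Po}. Notice that a Blaschke product of large degree $p$ violates \eqref{eqspread}: it has energy $p$ and only two coordinates.

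For the lower bound in \eqref{eqmain}, we use that a thin neck raises an eigenvalue by a logarithmic amount and costs only a power of its width. Petrides \cite{Pet23} used this effect to show that two equal spheres do not maximize a positive combination of the first two Laplace eigenvalues. Here we need it for many necks at once, with estimates that are uniform in their number.

The upper bounds above hold in particular for smooth simply connected planar domains. The suprema are the same in that class, by the boundary homogenization of Bucur and Nahon \cite{BN}, but we do not use this fact.

\medskip

In Section \ref{secpres}, we derive Theorems \ref{theomain} and \ref{theoharmonic} from Theorem \ref{theotest} and two propositions. The test maps are built in Section \ref{sectest}, and Theorem \ref{theotest} is proved in Section \ref{secspread}. Section \ref{secconj} contains the inequality $K_{p,q}\leq p(q-1)$, and Section \ref{secneck} contains the lower bounds.

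\section{Precise presentation of the results}\label{secpres}

By uniformization, we identify $\Sigma$ with the unit disc. The normalized length of $\partial\Sigma$ becomes a probability measure $\mu$ on $\mathbb{S}^1$ with smooth positive density, and every such measure occurs. The numbers $\bs_k$ are the eigenvalues of
$$\D(u)=\sum_{n\in\mathbb{Z}}|n|\,|u_n|^2,\qquad u=\sum_{n\in\mathbb{Z}}u_ne^{in\theta},$$
with respect to $L^2(\mu)$. We denote by $f_0=1,f_1,\dots$ an orthonormal basis of eigenfunctions. The letters $c$ and $C$ stand for positive universal constants which may change from line to line.

\begin{prop}\label{propconj}
If $1\leq p<q$, then $\bs_p\bs_q\leq p(q-1)$.
\end{prop}

\begin{prop}\label{proplower}
Let $p\geq1$.
\begin{itemize}
\item[(i)] There is a sequence of surfaces along which, for every $m\geq0$,
$$\liminf\bs_{p+m}\geq p\left(1+\lfloor m/(2p)\rfloor\right).$$
\item[(ii)] If $1\leq r\leq p$, then $K_{p,p+2r}\geq p^2+cr^2$.
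\item[(iii)] For any $\eta>0$ there is $n_0$, independent of $p$, such that $K_{p,pn}\geq(1-\eta)p^2n$ for $n\geq n_0$.
\end{itemize}
\end{prop}

\subsection{Proof of Theorem \ref{theoharmonic}}
Let $c_0=1/C_0$ and $q=p+m$. We set
$$\alpha=\bs_p,\qquad\beta=\bs_q,\qquad\vartheta=\frac{\beta-\alpha}{\beta+\alpha}\in[0,1).$$
Then \eqref{eqharmonic} is equivalent to
\begin{equation}\label{eqHM}
\frac{2\alpha\beta}{\alpha+\beta}\leq p+2m\vartheta .
\end{equation}
The left-hand side equals $\beta(1-\vartheta)$. If $\vartheta>c_0$, it is at most $q(1-c_0)\leq p$ and we are done. We now assume that $\vartheta\leq c_0$.

Let $\Psi$ be given by Theorem \ref{theotest}, and let $\Pi$ be the projection onto the span of the vectors $\int\Psi f_k\,d\mu$ for $p\leq k<q$. Then $\rank\Pi\leq m$, and the coordinates of $\Pi^\perp\Psi$ are orthogonal to $f_0,\dots,f_{q-1}$. Hence
$$1=\int|\Psi|^2d\mu\leq\frac{\D(\Pi\Psi)}{\alpha}+\frac{\D(\Pi^\perp\Psi)}{\beta}.$$
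With $\eps=p-\D(\Psi)\geq0$, this gives
$$\frac{2\alpha\beta}{\alpha+\beta}\leq\D(\Psi)+\vartheta\big(\D(\Pi\Psi)-\D(\Pi^\perp\Psi)\big)\leq p-\eps+\vartheta(2m+C_0\eps)\leq p+2m\vartheta .$$
The inequality is sharp by Proposition \ref{proplower}(i). \qed

\subsection{Proof of Theorem \ref{theomain}}
Let $m=q-p\geq2$. Assume first that $u:=m/p\leq c_0$, and consider a surface with $\alpha\beta\geq p^2$. Since $\beta\leq q$, we have $\beta/\alpha\leq q^2/p^2$, so that $\vartheta\leq\frac{q^2-p^2}{q^2+p^2}\leq u$. By \eqref{eqHM},
\begin{equation}\label{eqprod}
\alpha\beta=\frac{1}{1-\vartheta^2}\left(\frac{2\alpha\beta}{\alpha+\beta}\right)^2\leq p^2\,\frac{(1+2u\vartheta)^2}{1-\vartheta^2}\leq p^2(1+6u^2)=p^2+6m^2 .
\end{equation}
If instead $m>c_0p$, then $K_{p,q}-p^2\leq pm$ by Proposition \ref{propconj}, and $m/q\geq c$. In both cases the upper bound in \eqref{eqmain} follows.

Notice that $K_{p,q}$ is nondecreasing in $q$. If $m\leq4p$, we apply Proposition \ref{proplower}(ii) with $r=\min(\lfloor m/2\rfloor,p)\geq m/4$. If $m>4p$, Proposition \ref{proplower}(i) gives $K_{p,q}\geq pm/2\geq p^2+pm/4$. This proves the lower bound in \eqref{eqmain}.

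The limit as $q/p\to+\infty$ follows from Proposition \ref{propconj} and Proposition \ref{proplower}(iii) with $n=\lfloor q/p\rfloor$. Finally, for $q\geq p+2$ we have
$$p(q-1)<\left(\frac{p+q-1}{2}\right)^2\leq\left\lfloor\frac{p+q}{2}\right\rfloor^2,$$
so that \eqref{eqHPS} is not optimal. For $q\leq p+1$ it is optimal by \cite{GP}. \qed

\subsection{Products with unequal exponents}
Equal discs fail to maximize $\bs_p\bs_q$ as soon as $q\geq p+2$. They become optimal again if the exponent of $\bs_p$ is increased by any amount. More precisely, for $a>1$,
\begin{equation}\label{equnequal}
\sup_\Sigma\,\bs_p^{\,a}\,\bs_q=p^{a+1}\qquad\text{whenever}\quad 0\leq\frac{q-p}{p}\leq\min\left(c_0,\frac{a-1}{3(a+1)}\right).
\end{equation}
Indeed, suppose that $\alpha^a\beta>p^{a+1}$. Then $\alpha\beta>p^2$ because $\alpha\leq p$, so that $\vartheta\leq u$ as above. By \eqref{eqprod} and $\frac12\ln\frac\beta\alpha\geq\vartheta$,
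$$\frac{a\ln\alpha+\ln\beta}{a+1}=\frac12\ln(\alpha\beta)-\frac{a-1}{2(a+1)}\ln\frac\beta\alpha\leq\ln p+2u\vartheta+\vartheta^2-\frac{a-1}{a+1}\vartheta\leq\ln p,$$
which is a contradiction. The reverse inequality in \eqref{equnequal} follows from Proposition \ref{proplower}(i).

\section{Rational test maps into spheres}\label{sectest}

\subsection{A renormalization for $p$ functions}
Let $\mathcal{B}$ be the set of linear maps $A=(A_1,A_2):\R^p\times\R^p\to\R^p$ with operator norm at most $1$. For $A\in\mathcal{B}$, we set $\Lambda=(I-AA^T)^{1/2}$ and $\Lambda_*=(I-A^TA)^{1/2}$. Since $A\Lambda_*=\Lambda A$, the matrix
$$\mathcal{O}=\begin{pmatrix}A&\Lambda\\ \Lambda_*&-A^T\end{pmatrix}$$
is orthogonal. For $x=(x_1,x_2)\in\mathbb{S}^1$, let $U_x\xi=(x_1\xi,x_2\xi)$, which is an isometry from $\R^p$ into $\R^{2p}$.

If $AU_x\xi=\xi$ with $\xi\neq0$, then the equality case in the Cauchy--Schwarz inequality gives $A^T\xi=U_x\xi$, so that $x_1$ is an eigenvalue of $A_1$. Therefore $I-AU_x$ is invertible outside a finite set of points $x$. Let $v=(1,0,\dots,0)\in\R^p$ and
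$$\varphi(x)=(I-AU_x)^{-1}\Lambda v,\qquad\Psi_A(x)=\Lambda_*U_x\varphi(x)-A^Tv .$$
We have $\mathcal{O}(U_x\varphi(x),v)=(\varphi(x),\Psi_A(x))$. Taking scalar products, we obtain
\begin{equation}\label{eqkernel}
1-\Psi_A(x)\cdot\Psi_A(x')=(1-x\cdot x')\,\varphi(x)\cdot\varphi(x').
\end{equation}
In particular $|\Psi_A|=1$. By dominated convergence, $A\mapsto\Psi_A$ is continuous from $\mathcal{B}$ to $L^2$.

\begin{prop}\label{propHersch}
With $\mu$ and $f_k$ as in Theorem \ref{theotest}, there is $A\in\mathcal{B}$ such that $\int\Psi_Af_k\,d\mu=0$ for $0\leq k<p$.
\end{prop}

\begin{proof}
Let $f=(f_0,\dots,f_{p-1})$, so that $\int f\,d\mu=v$, and let $X(A)=\int f\,\Psi_A^T\,d\mu$. This matrix has the same size as $A$. Let $\pi$ be the nearest point projection onto the compact convex set $\mathcal{B}$ for the Hilbert--Schmidt norm. By Brouwer's theorem, $A=\pi(A+X(A))$ for some $A\in\mathcal{B}$. This means that $A$ maximizes $A'\mapsto\tr(X(A)^TA')$ on $\mathcal{B}$.

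Assume that $X(A)\neq0$, and write its singular value decomposition as $\sum_js_j\eta_j\zeta_j^T$ with $s_j>0$. The maximum is $\sum_js_j$, so that $A\zeta_1=\eta_1$ and $A^T\eta_1=\zeta_1$. Then $\Lambda_*\zeta_1=0$, and $\zeta_1\cdot\Psi_A=-\eta_1\cdot v$ is constant. We obtain
$$s_1=\int(\eta_1\cdot f)(\zeta_1\cdot\Psi_A)\,d\mu=-(\eta_1\cdot v)^2\leq0,$$
which is a contradiction.
\end{proof}

It remains to prove that $\Psi_A$ satisfies $\D(\Psi_A)\leq p$ and \eqref{eqspread}. The second inequality reads
$$(C_0+1)\D(\Pi\Psi_A)+(C_0-1)\D(\Pi^\perp\Psi_A)\leq2\rank\Pi+C_0p .$$
Since $\D$ is lower semicontinuous on $L^2$, both inequalities pass from $rA$ to $A$ as $r\uparrow1$. From now on, we therefore assume that $A$ has norm less than $1$.

\subsection{The test maps on the real line}
We use the conformal parameter $s\in\R$ given by $x=\big(\frac{s^2-1}{s^2+1},\frac{2s}{s^2+1}\big)$, and we set
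$$B=(I-A_1)^{-1}A_2,\qquad\Gamma=(I-A_1)^{-1}(I+A_1),\qquad b=(I-A_1)^{-1}\Lambda v .$$
Then $\phi(s)=\varphi(x)/(s^2+1)$ satisfies
$$M(s)\phi(s)=b,\qquad\text{where }M(s)=s^2-2sB+\Gamma .$$
The matrix
$$N:=\tfrac12(\Gamma+\Gamma^T)-BB^T=(I-A_1)^{-1}\Lambda^2(I-A_1^T)^{-1}$$
is positive definite, and $N=bb^T+b'b'^T$ with $b'=(I-A_1)^{-1}\Lambda(I-vv^T)$. We define
$$\Psi(s)=\big(1-2b^T\phi,\ 2(s-B^T)\phi,\ 2b'^T\phi\big)\in\R\times\R^p\times\R^p .$$
Since $b^T\phi(s)+b^T\phi(s')=\phi(s)^T\big(M(s)^T+M(s')\big)\phi(s')$, expanding the scalar product gives
$$1-\Psi(s)\cdot\Psi(s')=2(s-s')^2\,\phi(s)\cdot\phi(s').$$
This is the right-hand side of \eqref{eqkernel}. Hence $\Psi$ and $\Psi_A$ differ by an orthogonal transformation of $\R^{2p+1}$, and it suffices to work with $\Psi$.

\subsection{Fourier representation of the energy}
Consider the equation $M(i\partial_t)\xi=0$ for $\xi:[0,+\infty)\to\C^p$, that is $\xi''=\Gamma\xi-2iB\xi'$. Its solutions satisfy
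\begin{equation}\label{eqconvex}
(|\xi|^2)''=2|i\xi'-B^T\xi|^2+2\xi^*N\xi\geq0 .
\end{equation}
The real polynomial $\det M$ has degree $2p$ and no real root, so the decaying solutions form a space of dimension $p$. By \eqref{eqconvex}, a decaying solution with $\xi(0)=0$ vanishes identically. Therefore the decaying solutions are $S_t\xi(0)$, where $S_t=e^{-itL}$ decays exponentially and the complex matrix $L$ satisfies
\begin{equation}\label{eqL}
L^2-2BL+\Gamma=0 .
\end{equation}
We write $L=L_1-iL_2$ with $L_1,L_2$ real, and we set
$$\Delta=\frac i2(L-L^*),\qquad O=\begin{pmatrix}-b^T\\ L-B^T\\ b'^T\end{pmatrix}.$$
Along decaying solutions, $(|\xi|^2)'=-2\xi^*\Delta\xi$, and \eqref{eqconvex} reads $(\xi^*\Delta\xi)'=-|O\xi|^2$. Thus
\begin{equation}\label{eqgram}
2\int_0^\infty S_t^*\Delta S_t\,dt=I,\qquad i(\Delta L-L^*\Delta)=O^*O,\qquad\int_0^\infty S_t^*O^*OS_t\,dt=\Delta .
\end{equation}
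Since $O^*O\geq N$, we have $\Delta>0$. A bar will denote entrywise conjugation. As $L_2+L_2^T=\Delta+\bar\Delta$ is positive definite, $L_2$ is invertible. We set $Y=L_2^{-1}$.

Now write $\phi(s)=\int_\R e^{ist}\hat\phi(t)\,dt$. The function $\hat\phi$ is continuous and decaying, and it satisfies $\hat\phi(-t)=\overline{\hat\phi(t)}$ and $M(i\partial_t)\hat\phi=b\,\delta_0$. Hence $\hat\phi(t)=\frac12S_ty$ for $t\geq0$, with $y$ real, and the jump of $\hat\phi'$ at $0$ gives $y=Yb$. It follows that $\hat\Psi(t)=OS_ty$ for $t>0$. By conformal invariance and Plancherel's formula in the half-plane,
\begin{equation}\label{eqenergy}
\D(\Pi\Psi)=2\int_0^\infty t\,|\Pi OS_ty|^2\,dt
\end{equation}
for every orthogonal projection $\Pi$ of $\R^{2p+1}$.

\section{Distribution of the energy and proof of Theorem \ref{theotest}}\label{secspread}

We denote by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{op}$ the Hilbert--Schmidt, trace and operator norms, and we let $\langle X,X'\rangle=\tr(X'^*X)$. For complex $p\times p$ matrices, we set
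$$\cL(F)=2\int_0^\infty S_tFS_t^*\,dt,\qquad\widetilde X=\Delta^{1/2}X\Delta^{1/2},\qquad\tL(F)=\widetilde{\cL(F)} .$$
The map $\cL$ preserves positivity, and $X=\cL(F)$ is equivalent to $\frac i2(LX-XL^*)=F$. In particular $\cL(\Delta)=I$. We also set
$$H=\cL(I)>0,\qquad P=\cL(yy^T).$$

\step{Step 1:} For all matrices $F,F_1,F_2$, we have $\tr\tL(F)=\tr F$ and
\begin{equation}\label{eqCS}
\|\tL(F_1F_2)\|_1\leq\|F_1\|\|F_2\|,\qquad\|\tL(F_1F_2)\|\leq\|\tL(F_1F_1^*)\|_{op}^{1/2}\|F_2\|,
\end{equation}
\begin{equation}\label{eqaccr}
\|\tL(\Delta^{-1/2}F\Delta^{1/2})\|\leq2\|F\|,\qquad\|H^{-1}\cL(F)\|\leq2\|F\| .
\end{equation}

\step{Proof of Step 1:} Let $R_t=\sqrt2\,\Delta^{1/2}S_t$. Then $\tL(F_1F_2)=\int(R_tF_1)(R_tF_2^*)^*dt$, and $\int R_t^*R_t\,dt=I$ by \eqref{eqgram}. This gives the trace identity. It also gives \eqref{eqCS}, since the operator $g\mapsto\int R_tF_1g(t)\,dt$ from $L^2(\R_+,\C^p)$ to $\C^p$ has Hilbert--Schmidt norm $\|F_1\|$ and operator norm $\|\tL(F_1F_1^*)\|_{op}^{1/2}$, and similarly for $F_2^*$.

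Let $\Omega>0$ be such that $\Omega'=\frac i2(\Omega L-L^*\Omega)\geq0$, and let $X=\cL(F')$. From the equation for $X$, we get
$$2\re\tr(X^*\Omega F')=\tr(X^*\Omega'X)+\tr(X^*\Omega X\Delta),$$
where both terms on the right are nonnegative. For the first inequality in \eqref{eqaccr}, we take $\Omega=\Delta$, which is allowed by \eqref{eqgram}, and $F'=\Delta^{-1/2}F\Delta^{1/2}$. The second term then gives $\|\widetilde X\|^2\leq2\re\tr(\widetilde X^*F)$. For the second inequality, we take $\Omega=H^{-1}$, for which $\Omega'=H^{-2}$, and $F'=F$. The first term then gives $\|H^{-1}X\|^2\leq2\|H^{-1}X\|\|F\|$.

\medskip

By \eqref{eqenergy} and \eqref{eqgram}, we have $\D(\Psi)=\tr\widetilde P=|y|^2$. We now introduce
$$Z=\frac i2(LY-Y\bar L),\qquad T=Z-I,\qquad\rho=\widetilde Y-I,\qquad G=Y\bar\Delta Y^T,\qquad\eps=p-\D(\Psi).$$
Notice that $T=\frac i2(L_1Y-YL_1)$ has purely imaginary entries.

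\step{Step 2:} We have
\begin{equation}\label{eqY}
Y=H+X_1+X_2,\qquad\text{where }X_1=\cL(\Delta^{-1/2}\rho\,\Delta^{1/2})\text{ and }X_2=\cL(T),
\end{equation}
\begin{equation}\label{eqG}
2G=\cL(YNY^T+ZZ^*),\qquad\widetilde G=I-\rho\rho^*,
\end{equation}
\begin{equation}\label{eqeps}
\eps=\|Yb'\|^2+\|T\|^2+2\|\rho\|^2 .
\end{equation}
In particular $\D(\Psi)\leq p$ and $\tL(ZZ^*)\leq2I$. Moreover $\re\tr\rho\leq0$.

\step{Proof of Step 2:} Since $\bar L-L^*=2iL_2-2i\Delta$, we have $\frac i2(LY-YL^*)=T+Y\Delta$. As $Y\Delta=I+\Delta^{-1/2}\rho\Delta^{1/2}$, this gives \eqref{eqY}.

Subtracting \eqref{eqL} from its conjugate, we find $2BL_2=\bar LL_2+L_2L$. Therefore
\begin{equation}\label{eqLY}
LY=Y(2B-\bar L)\qquad\text{and}\qquad Y(B-\bar L)=-iZ .
\end{equation}
Using $-i\Delta=\frac12(L-L^*)$ and $2BL-L^2=\Gamma$, we compute
\begin{align*}
-i\big[(2B-L)\Delta-\Delta(2B-L)^*\big]&=\tfrac12(\Gamma+\Gamma^T)-BL^*-LB^T+LL^*\\
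&=N+(B-L)(B-L)^* .
\end{align*}
We conjugate this identity, and we multiply it by $Y$ on the left and by $Y^T$ on the right. By \eqref{eqLY}, the result is $i(LG-GL^*)=YNY^T+ZZ^*$, which is the first identity in \eqref{eqG}. The second one comes from $Y+Y^T=Y(\Delta+\bar\Delta)Y^T$, that is $\widetilde Y+\widetilde Y^*=\widetilde Y\widetilde Y^*+\widetilde G$.

Since $\|Z\|^2=p+\|T\|^2$, taking traces in \eqref{eqG} gives
$$2p-2\|\rho\|^2=|y|^2+\|Yb'\|^2+p+\|T\|^2,$$
which is \eqref{eqeps}. Finally, write $L_2=(\re\Delta)^{1/2}(I+\omega)(\re\Delta)^{1/2}$ with $\omega$ real and antisymmetric. Then $\re\tr(\Delta Y)=\tr(I+\omega)^{-1}\leq p$, so that $\re\tr\rho\leq0$.

\medskip

We say that a matrix $X$ is \emph{small} if, for a universal constant $C$,
\begin{equation}\label{eqsmall}
|\tr(\Theta X)|\leq C\big(\sqrt\eps\,\|\Theta\|+\eps\big)\qquad\text{whenever }\|\Theta\|_{op}\leq1 .
\end{equation}
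This holds if $\|X\|\leq C\sqrt\eps$ or if $\|X\|_1\leq C\eps$. It is preserved by sums, adjoints, complex conjugation and unitary changes of basis.

\step{Step 3:} The matrices $\widetilde X_2$, $\widetilde H-I$, $\tL(ZZ^*)-I$ and $\widetilde P-I$ are small, and
\begin{equation}\label{eqtrace}
|\re\tr(H^{-1}X_2)|\leq C\eps .
\end{equation}

\step{Proof of Step 3:} We have $T=ZT-T^2$. By \eqref{eqCS} and Step 2, $\|\tL(ZT)\|\leq\sqrt{2\eps}$ and $\|\tL(T^2)\|_1\leq\eps$, so that $\widetilde X_2$ is small. By \eqref{eqaccr}, $\|\widetilde X_1\|\leq2\|\rho\|$. The other three matrices are then small because
\begin{gather*}
\widetilde H-I=\rho-\widetilde X_1-\widetilde X_2,\qquad\tL(ZZ^*)=\widetilde H+\widetilde X_2+\widetilde X_2^*+\tL(TT^*),\\
\widetilde P=2I-2\rho\rho^*-\tL(ZZ^*)-\tL(Yb'b'^TY^T).
\end{gather*}

Let $X=\frac12(X_2+X_2^*)=\cL\big(\frac12(T+T^*)\big)$. We choose an orthonormal basis in which $\widetilde H$ is diagonal, with entries $w_j>0$, and we denote by $x_j$ the diagonal entries of $\widetilde X$. We have $\sum_jx_j=\re\tr T=0$. Hence
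$$\re\tr(H^{-1}X_2)=\sum_j\frac{x_j}{w_j}=\sum_{w_j\leq2}(1-w_j)\frac{x_j}{w_j}+\sum_{w_j>2}\Big(\frac1{w_j}-1\Big)x_j .$$
We apply \eqref{eqsmall} to $\widetilde H-I$, with $\Theta$ diagonal of entries $\min(w_j-1,1)$. This gives $\|\Theta\|^2\leq C(\sqrt\eps\|\Theta\|+\eps)$, that is
$$\sum_j\min\big((w_j-1)^2,1\big)\leq C\eps .$$
Moreover, by \eqref{eqaccr},
$$\sum_j\frac{x_j^2}{w_j^2}\leq\|\widetilde H^{-1/2}\widetilde X\widetilde H^{-1/2}\|^2=\tr\big((H^{-1}X)^2\big)\leq\|H^{-1}X\|^2\leq4\eps .$$
The first sum is thus at most $C\eps$ in absolute value, by the Cauchy--Schwarz inequality. The second sum has at most $C\eps$ terms, and \eqref{eqsmall} applied to $\widetilde X$ bounds it by $C\eps$. This proves \eqref{eqtrace}.

\medskip

We now fix a projection $\Pi$ of rank $m$. Let $\iota$ be the inclusion of $\R^p$ as the middle factor of $\R\times\R^p\times\R^p$, and let $J=-i\iota$. We set
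$$V(t)=\sqrt2\,\Pi^\perp OS_t\Delta^{-1/2},\qquad W(t)=\sqrt2\,S_t\Delta^{1/2}.$$
We regard such matrix-valued functions as operators from $\C^p$ to an $L^2$ space. For instance, $V^*V=\int V(t)^*V(t)\,dt$ and $\|V\|^2=\int\|V(t)\|^2dt$. By \eqref{eqgram} and $\cL(\Delta)=I$,
\begin{equation}\label{eqVW}
0\leq V^*V\leq2I,\qquad\int_0^\infty W(t)W(t)^*\,dt=I,\qquad\|W\|^2=p .
\end{equation}
We set $\kappa=V^*V-I$ and $\delta=\|V-JW\|$. Then $\|\kappa\|_{op}\leq1$. By \eqref{eqenergy}, $\tr(V^*V\widetilde P)=2\D(\Pi^\perp\Psi)$, so that
\begin{equation}\label{eqgoal}
\D(\Pi^\perp\Psi)-\D(\Pi\Psi)=\tr(\kappa\widetilde P).
\end{equation}

\step{Step 4:} $\|\kappa\|\leq C(\delta+\sqrt\eps)$.

\step{Proof of Step 4:} Let $W_0(t)=(R_tZ)^T$. Then $\|W_0\|^2=p+\|T\|^2$, and $W_0^*W_0$ is the conjugate of $\tL(ZZ^*)$. Hence $W_0^*W_0\leq2I$, and $W_0^*W_0-I$ is small.

Since $YL-\bar LY=-2i\bar Z$, we have $\frac{d}{dt}(\bar S_tYS_t)=-2\bar S_t\bar ZS_t$. Integrating, we obtain $W_0^*W=\bar\Xi$, where $\Xi=\Delta^{1/2}Y\bar\Delta^{1/2}$. Now $\Xi\Xi^*=\widetilde G=I-\rho\rho^*$, so that $\|\Xi\|_1\geq\|\Xi\|^2=p-\|\rho\|^2$. By the polar decomposition of $\bar\Xi$, there is a unitary matrix $Q$ such that
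$$\|W-W_0Q\|^2=2p+\|T\|^2-2\|\Xi\|_1\leq\eps .$$
Then $\|V-JW_0Q\|\leq\delta+\sqrt\eps$, and both $V$ and $JW_0Q$ have operator norm at most $\sqrt2$. It follows that
$$\big\|\kappa-Q^*(W_0^*W_0-I)Q\big\|\leq2\sqrt2\,(\delta+\sqrt\eps).$$
Pairing with $\kappa$ and using \eqref{eqsmall}, we get $\|\kappa\|^2\leq C\|\kappa\|(\delta+\sqrt\eps)+C\eps$, which proves the step.

\step{Step 5:} $\delta^2\leq\tr\kappa+2m+C(\delta\sqrt\eps+\eps)$.

\step{Proof of Step 5:} The imaginary part of $OY$ is $-\iota$. Therefore
\begin{equation}\label{eqrank}
\re\langle\Pi^\perp OY,J\rangle=\tr(\iota^T\Pi^\perp\iota)\geq p-m .
\end{equation}
We split the left-hand side according to \eqref{eqY}.

First, $\Pi^\perp OH=\int V(t)W(t)^*dt$. By \eqref{eqVW}, this gives
$$\re\langle\Pi^\perp OH,J\rangle=\re\langle V,JW\rangle=p+\tfrac12(\tr\kappa-\delta^2)\qquad\text{and}\qquad\|\Pi^\perp OH-J\|\leq\delta .$$
Next, $\Pi^\perp OX_1=\int V(t)\rho W(t)^*dt$. By Steps 2 and 4,
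$$\re\langle\Pi^\perp OX_1,J\rangle=\re\langle V\rho,JW\rangle\leq\re\tr\big((I+\kappa)\rho\big)+\sqrt2\,\delta\|\rho\|\leq C(\delta\sqrt\eps+\eps).$$
Finally, $\Pi^\perp OX_2=(\Pi^\perp OH)(H^{-1}X_2)$. By \eqref{eqaccr} and \eqref{eqtrace},
$$\re\langle\Pi^\perp OX_2,J\rangle\leq\re\tr(H^{-1}X_2)+2\delta\|T\|\leq C(\delta\sqrt\eps+\eps).$$
Adding these three estimates and comparing with \eqref{eqrank}, we obtain the step.

\step{Conclusion:} Since $\widetilde P-I$ is small, \eqref{eqgoal} and Steps 4 and 5 give
$$\D(\Pi^\perp\Psi)-\D(\Pi\Psi)\geq\tr\kappa-C(\|\kappa\|\sqrt\eps+\eps)\geq\delta^2-2m-C(\delta\sqrt\eps+\eps)\geq-2m-C\eps .$$
This is \eqref{eqspread}. Together with Step 2 and Proposition \ref{propHersch}, it proves Theorem \ref{theotest}. \qed

\section{Conjugate functions and proof of Proposition \ref{propconj}}\label{secconj}

We apply the method of conjugate functions of \cite{HPS} to a plane of test functions instead of a single one. Let $s\in\R/2\pi\mathbb{Z}$ be the parameter of $\partial\Sigma$ for which $d\mu=ds/2\pi$. Let $\mathcal{T}_n$ be the space of real trigonometric polynomials in $s$ of degree at most $n$ and mean zero. It has dimension $2n$. For $g\in\mathcal{T}_n$, we denote by $g^\star$ the boundary value of the conjugate of its harmonic extension, normalized by $\int g^\star d\mu=0$. The Cauchy--Riemann equations give
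\begin{equation}\label{eqCR}
\D(g,h)=\D(g^\star,h^\star)=-\int g^\star h'\,d\mu .
\end{equation}

Since $2(p-1)<2p$, there is a nonzero $g_1\in\mathcal{T}_p$ such that $g_1$ and $g_1^\star$ are orthogonal to $f_1,\dots,f_{p-1}$. Let $\pi$ be the orthogonal projection onto the span of $f_1,\dots,f_{q-1}$. In the span of $f_p,\dots,f_{q-1}$, we choose a line $\ell$ containing $\pi g_1$ and a line $\ell^\star$ containing $\pi g_1^\star$. The requirements $\pi g\in\ell$ and $\pi g^\star\in\ell^\star$ are $2(q-2)$ linear conditions on $g\in\mathcal{T}_{q-1}$, and $g_1$ satisfies them. Hence they are satisfied on a plane $E\subset\mathcal{T}_{q-1}$ with a basis $g_1,g_2$.

Each of the planes $E$ and $E^\star$ is orthogonal to $f_0,\dots,f_{p-1}$ and contains a nonzero function orthogonal to $f_0,\dots,f_{q-1}$. Let $d$ be the determinant of $(\D(g_i,g_j))$, and let $\gamma,\gamma^\star,\gamma'$ be the Gram determinants in $L^2(\mu)$ of $(g_i)$, $(g_i^\star)$ and $(g_i')$. The min-max principle on $E$ and $E^\star$ gives
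$$d\geq\bs_p\bs_q\,\gamma,\qquad d\geq\bs_p\bs_q\,\gamma^\star,\qquad\gamma'\leq p^2(q-1)^2\gamma .$$
By \eqref{eqCR} and the Cauchy--Schwarz inequality for $2$-vectors, $d^2\leq\gamma^\star\gamma'$. Therefore $(\bs_p\bs_q)^2\gamma\gamma^\star\leq p^2(q-1)^2\gamma\gamma^\star$, which is the result. \qed

\section{Discs joined by thin necks and proof of Proposition \ref{proplower}}\label{secneck}

\subsection{Notations and preliminaries}
We glue flat pieces along boundary arcs by arc length, so as to obtain a topological disc $\Sigma$. On $\partial\Sigma$ we put a measure $\nu$ with bounded density, supported away from the corners. In this section, $\D(u)=\frac1{2\pi}\int_\Sigma|\nabla u|^2$ for a function $u$ on $\Sigma$.

Suppose that $\D(u)\geq\lambda\int u^2d\nu$ on a subspace of codimension $k$. Then the $k$-th eigenvalue of $\D$ with respect to the probability measure $\nu/\nu(\partial\Sigma)$ is at least $\lambda\,\nu(\partial\Sigma)$. After uniformization, $\nu$ has a bounded density on $\mathbb{S}^1$. We can approximate this density in $L^2$ by smooth positive ones, and the eigenvalues converge because $H^{1/2}(\mathbb{S}^1)\subset L^4$. Hence such lower bounds are approached by smooth surfaces.

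Let $0<\delta<\frac14$. A \emph{bubble} is a round disc glued to the rest of $\Sigma$ along its arc $\{|\theta|\leq\delta\}$. The bubble number $i$ carries the measure $w_i\frac{d\theta}{2\pi}$ restricted to $\{2\delta\leq|\theta|\leq\pi\}$. Given $u$ on $\Sigma$, we write its trace on the whole boundary circle of this bubble as
$$u_i=c_i+a_i\cos\theta+b_i\sin\theta+g_i,$$
where $g_i$ contains only frequencies $|n|\geq2$. The bubble contributes at least $\D(u_i)=\frac12(a_i^2+b_i^2)+\D(g_i)$ to $\D(u)$. Let $h_i$ be the mean value of $u_i$ on the glued arc. The Cauchy--Schwarz inequality on Fourier coefficients gives
\begin{equation}\label{eqneck}
\Big|h_i-c_i-\frac{\sin\delta}{\delta}a_i\Big|^2\leq\D(g_i)\sum_{|n|\geq2}\frac1{|n|}\Big(\frac{\sin n\delta}{n\delta}\Big)^2\leq C\ln\frac1\delta\ \D(g_i).
\end{equation}

\subsection{Equal discs}
To the square $[0,p]^2$ we glue $p$ bubbles, along the segments $[i-\frac34,i-\frac14]\times\{0\}$ for $1\leq i\leq p$. We take $w_i=1$. If all the frequencies $|n|<k$ of all the $u_i$ vanish, which amounts to $p(2k-1)$ conditions, then $\D(u)\geq k\int u^2d\nu$. Since $\nu(\partial\Sigma)\to p$ as $\delta\to0$, we obtain (i) by taking $k=1+\lfloor m/(2p)\rfloor$.

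\subsection{Perturbed discs}
We keep the same surface, with $\delta=t^2$ and $t=\eta r/p$, where $\eta>0$ is a small universal constant. We divide $\{1,\dots,p\}$ into $r$ blocks of consecutive indices, each of size at most $2p/r$. We set
$$w_i=\begin{cases}(1-40t^2)(1+t)&\text{if $i$ is the first index of a block,}\\ (1-40t^2)(1+2t\cos2\theta)&\text{otherwise.}\end{cases}$$
Then
\begin{equation}\label{eqmass}
\nu(\partial\Sigma)\geq p+rt-Cpt^2 .
\end{equation}

Assume that $c_i=0$ for all $i$. In $\int(1+2t\cos2\theta)u_i^2\frac{d\theta}{2\pi}$, the cross term between $a_i\cos\theta+b_i\sin\theta$ and $g_i$ is at most $16t^2(a_i^2+b_i^2)+\frac18\int g_i^2\frac{d\theta}{2\pi}$. Moreover $\int g_i^2\frac{d\theta}{2\pi}\leq\frac12\D(g_i)$. For $\eta$ small enough, we obtain
\begin{equation}\label{eqbubble}
\int w_iu_i^2\,\frac{d\theta}{2\pi}\leq\frac{1+t}2a_i^2+\frac{1\pm t}2b_i^2+\frac23\D(g_i),
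\end{equation}
with the sign $+$ for the first index of a block and the sign $-$ otherwise. In particular,
\begin{equation}\label{eqlow}
\D(u)\geq(1-t)\int u^2d\nu\qquad\text{on a subspace of codimension }p .
\end{equation}

We now impose two more conditions for each block: $b_i=0$ for its first index, and $\sum a_i=0$ over the block. Let $\D_0(u)$ be the contribution of the square to $\D(u)$. By \eqref{eqbubble},
\begin{equation}\label{eqdef}
\D(u)-(1+t)\int u^2d\nu\geq\D_0(u)+\frac14\sum_i\D(g_i)-\frac32t\sum_ia_i^2 .
\end{equation}
The segments of a block of size $n$ lie on the bottom side of a square $Q\subset[0,p]^2$ of side $n$, and these squares have disjoint interiors. By the trace and Poincar\'e inequalities on $Q$ and scaling, there is a constant $h$ such that
$$\sum_{\text{block}}(h_i-h)^2\leq Cn\int_Q|\nabla u|^2 .$$
Since the $a_i$ have sum zero over the block, subtracting a constant from them can only increase $\sum a_i^2$. With \eqref{eqneck}, we deduce that
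$$t\sum_ia_i^2\leq C\,\frac{tp}{r}\,\D_0(u)+C\,t\ln\frac1t\sum_i\D(g_i).$$
We have $tp/r=\eta$ and $t\leq\eta$, so the right-hand side of \eqref{eqdef} is nonnegative for $\eta$ small enough. Hence $\D(u)\geq(1+t)\int u^2d\nu$ on a subspace of codimension $p+2r$. Together with \eqref{eqlow} and \eqref{eqmass}, this gives
$$K_{p,p+2r}\geq(1-t^2)(p+rt-Cpt^2)^2\geq p^2+2prt-Cp^2t^2=p^2+(2\eta-C\eta^2)r^2 .$$
Choosing $\eta$ small enough, we obtain (ii).

\subsection{Many small discs on each of $p$ large discs}
We take $p$ unit discs. To each of them we glue $n$ bubbles, along equally spaced arcs which cover a fraction $1-\delta$ of its boundary. We join the $p$ discs in a chain by thin strips attached in the remaining gaps, and we take $w_i=1$. Then $\nu(\partial\Sigma)\geq(1-\delta)pn$. If all the $c_i$ vanish, which amounts to $pn$ conditions, then $\D(u)\geq\int u^2d\nu$.

Assume instead that $u$ has mean zero on the boundary circle of each of the $p$ unit discs, and let $\D_0(u)$ be the contribution of these discs to $\D(u)$. By \eqref{eqneck} and the Cauchy--Schwarz inequality on each arc,
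$$\int u_i^2\,\frac{d\theta}{2\pi}\leq(1+\delta)h_i^2+C_\delta\,\D(u_i)\qquad\text{and}\qquad\sum_ih_i^2\leq\frac{n}{1-\delta}\,\D_0(u),$$
where $C_\delta$ depends only on $\delta$. For $n\geq C_\delta$, we obtain $\int u^2d\nu\leq\frac{1+\delta}{1-\delta}\,n\,\D(u)$ on a subspace of codimension $p$. Therefore
$$K_{p,pn}\geq\frac{(1-\delta)^3}{1+\delta}\,p^2n,$$
which proves (iii) and completes the proof of Proposition \ref{proplower}. \qed

\end{document}
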